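\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}

\begin{document}

\begin{center}
{\large\bf Non-BPS Levels of the Matrix Model\\ on a Noncommutative Torus}

\vskip .15in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain through order $g^2$ the energy of every state, BPS or not, of
maximally supersymmetric Yang-Mills theory on a noncommutative torus, for
bundles dual to a $U(1)$ theory. The known electric flux energy is completed
by an explicit two-body interaction, which for a generic metric is diagonal and
independent of the polarizations. For states close to a quarter-BPS wave we also
find the spectrum to all orders in the product of $g^2$ and the number of
quanta in the wave.
\end{abstract}

The subject of this note is the weak coupling spectrum of the noncommutative
supersymmetric Yang-Mills (NCSYM) theory that describes Matrix theory on a
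torus~\cite{CDS}. Brace and Morariu~\cite{BM} found the energy of the
quantized electric fluxes on two and three tori, which is of order $g^2$
(see also~\cite{HV}). Konechny and Schwarz added the free oscillators in any
dimension, derived the BPS bound, and constructed and counted the quarter-BPS
states~\cite{KS1,KS2,KS3}. For a state that is not BPS these results are
incomplete already at order $g^2$, because the interactions among the
oscillators contribute at the same order as the flux. For rational deformation
parameter the problem is that of an ordinary gauge theory in a twisted box.
Low-lying levels have been computed there without
supersymmetry~\cite{GK,GHLL,GGO}. With maximal supersymmetry the free spectrum
is given in~\cite{LO}, and Ohlsson~\cite{Oh} showed that the shifts of order
$g^2$ are finite, but did not evaluate them.

We will compute these shifts for all states and for any deformation parameter.
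The effective Hamiltonian of order $g^2$ turns out to be a pure two-body
operator. Supersymmetry reduces it to a single scalar matrix element, given
in~(\ref{h}) for an arbitrary metric. For a generic metric it is diagonal, and
the whole spectrum takes the closed form~(\ref{result}). The first term there
is the result of~\cite{BM}, and the last is the free energy of~\cite{KS1,KS2}.
The sum over pairs is, as far as we know, new. We will then recover the pair
energy by a second method, solving exactly for the fluctuations around an
arbitrary generic quarter-BPS wave. This gives the near-BPS
spectrum~(\ref{near}), which contains all orders in $g^2$ times the number of
quanta in the wave.

Our derivations are perturbative and semiclassical. The error terms refer to a
fixed level as $g\to0$, and we assume as usual a regularization that preserves
gauge invariance, translations and supersymmetry. The results do not depend on
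the cutoff, so we can allow any dimension $2\le d\le7$, regarding NCSYM as an
effective theory when $d>3$.

Our notation is that of~\cite{BM}, except that the rank is called $N$.
The torus has periods $2\pi$, metric $G^{ij}$ with inverse $G_{ij}$, and
deformation parameter $\Theta$. The magnetic background is chosen so that the
vacuum energy is zero, and the topological angles vanish. We assume that the
theory is dual to a $U(1)$ theory on a trivial bundle. For $d=2,3$ this holds
when $N$ and the magnetic fluxes $M^{ij}$ are relatively prime~\cite{BMZ},
which is the case treated in~\cite{BM}. In general it holds for the basic
modules of~\cite{KS1}. Let ${\cal A},{\cal B},{\cal C},{\cal D}$ be the blocks
of the $SO(d,d\,|{\bf Z})$ transformation that leads to the $U(1)$ theory, and
put
\[
T={\cal C}\Theta+{\cal D},\qquad \Delta=|\det T|^{1/2}.
\]
For $d=2,3$ one has $\Delta=|N-\frac12{\rm tr}(M\Theta)|$. The parameters of
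the $U(1)$ theory are~\cite{AS,BMZ,KS1}
\begin{equation}
\Theta'=({\cal A}\Theta+{\cal B})T^{-1},\qquad
G'^{ij}=T^i_{\ k}T^j_{\ l}G^{kl},\qquad g'^2=\Delta g^2 .
\label{dual}
\end{equation}

The Fourier modes $e_k$ of the $U(1)$ theory are labelled by $r\in{\bf Z}^d$,
or equivalently by the wave vector $k=T^{-1}r$, whose length is given by
$|k|^2=G_{ij}k^ik^j$. If $p=T^{-1}\tilde r$ is a second wave vector we write
$k\wedge p=\pi\,r^i\Theta'_{ij}\tilde r^j$. Then
\begin{equation}
e_ke_p=e^{ik\wedge p}e_{k+p},\qquad
[e_k,e_p]=2i\sin(k\wedge p)\,e_{k+p},\qquad \tau(e_k)=\delta_{k,0},
\label{alg}
\end{equation}
where $\tau$ is the normalized trace. After a rescaling of the fields the
action, in ten-dimensional notation with mostly plus signature, is
\begin{equation}
{\cal S}=\int dx^0\,\tau\Big(-\frac14F_{MN}F^{MN}
+\frac i2\bar\psi\Gamma^MD_M\psi\Big),\qquad
D_M=\partial_M-i\lambda[A_M,\ \cdot\ ].
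\label{action}
\end{equation}
The square of the only coupling is $g'^2$ divided by the volume of the dual
torus,
\[
\lambda^2=\frac{g^2}{(2\pi)^d\,\Delta\sqrt{\det(G^{kl})}}\,.
\]

Since $e_0=1$ drops out of every commutator, the zero modes separate exactly,
and the Hamiltonian is their free Hamiltonian plus an operator $\hat H$ built
from the modes with $k\neq0$. The two parts are linked only by the large gauge
transformations $e_k$, which shift the zero modes and translate the other
modes. We take the outcome from~\cite{BM,HV,KS2}. The sectors are labelled by
integers $n_i$ and $m^i$, the zero modes have energy
\begin{equation}
\cE_{\rm flux}=2\pi^2\lambda^2\,G^{ij}(n_i-\Theta_{ik}m^k)(n_j-\Theta_{jl}m^l),
\label{flux}
\end{equation}
and the other modes carry the total momentum
\begin{equation}
P=T^{-1}({\cal C}n+{\cal D}m).
\label{match}
\end{equation}
We set the momenta of the scalar zero modes to zero. The fermion zero modes
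multiply every degeneracy by $256$, a factor that we leave out below. What
remains is to find the spectrum of $\hat H$.

In the Coulomb gauge $\hat H=H_0+\lambda V_3+\lambda^2V_4+\ldots$, where $H_0$
describes eight bosonic and eight fermionic oscillators of frequency $|k|$ for
each $k\neq0$. Each level of $H_0$ is finite dimensional. We call a monomial in
the oscillators resonant if it commutes with $H_0$. The following remark will
be used several times. Every vertex is made of commutators, so
by~(\ref{alg}) it vanishes when all its wave vectors lie on one line. On the
other hand, the conservation laws $k=\sum k_a$ and $|k|=\sum|k_a|$ for the
decay of one quantum force all the $k_a$ to be parallel to $k$. In particular
$V_3$ contains no resonant monomial.

We can therefore solve $[S_1,H_0]=-V_3$, and then choose $S_2$ so that, with
$S=\lambda S_1+\lambda^2S_2$,
\begin{equation}
e^{S}\hat He^{-S}=H_0+\lambda^2H_2+O(\lambda^3),\qquad
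H_2=\Big(V_4+\frac12[S_1,V_3]\Big)_{\rm resonant}.
\label{normal}
\end{equation}
The level shifts of order $\lambda^2$ are the eigenvalues of $\lambda^2H_2$.
After normal ordering, $H_2$ is the sum of a constant, a one-body term and a
quartic term. The quartic term comes from $V_4$ and from the single
contractions in $[S_1,V_3]$, that is, from tree diagrams. Its monomials that
turn one quantum into three, or three into one, are collinear and vanish. Hence
it is a two-body operator.

Next we show that the constant and the one-body term are zero. The parts of
the sixteen supercharges that are built from the nonzero modes commute with
$\hat H$. On physical states of the trivial bundle they obey~\cite{KS2}
\begin{equation}
\{Q_\alpha,Q_\beta\}=2\,(\hat H+\gamma\cdot P)_{\alpha\beta}.
\label{susy}
\end{equation}
Expand $e^SQe^{-S}=Q_0+\lambda Q_1+\lambda^2Q_2+\ldots$, where $Q_0$ is a
one-body operator. The operator $Q_1$ is cubic. Its monomials come from a
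commutator in $Q$ or from $[S_1,Q_0]$, so they vanish for collinear momenta.
But conservation of $Q$ at order $\lambda$ says that $Q_1$ is resonant, and
thus $Q_1=0$. At order $\lambda^2$ conservation gives
$[Q_0,H_2]+[Q_2,H_0]=0$. The first term commutes with $H_0$, while the second
has no matrix elements within a level of $H_0$. They must vanish separately,
and so
\begin{equation}
[Q_0,H_2]=0.
\label{comm}
\end{equation}
For any unit vector $\hat u$ there is by~(\ref{susy}) a Hermitian supercharge
with $Q^2=\hat H-\hat u\cdot P$. Let $\Psi$ be a free state all of whose quanta
move along $\hat u$. Then $Q_0\Psi=0$, and
\[
\lambda^2\langle\Psi|H_2|\Psi\rangle+O(\lambda^3)
=\|e^SQe^{-S}\Psi\|^2=O(\lambda^4).
\]
Taking for $\Psi$ the vacuum, and then any state of one quantum, we conclude
that only the two-body term survives.

This cancellation can be checked on the one-loop self-energy of a scalar in the
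Feynman gauge, following the familiar flat space computation (see for
instance~\cite{ESZ}). Let $K$ be the Euclidean momentum, with spatial part $k$,
and define
\[
\int_L=\sum_l\int\frac{dl_0}{2\pi}\,4\lambda^2\sin^2(k\wedge l),\qquad
I_1=\int_L\frac1{L^2},\qquad I_2=\int_L\frac1{L^2(L+K)^2}.
\]
The weight is invariant under $l\to l+k$, so $I_1$ is also equal to
$\int_L(L+K)^{-2}$. The quartic vertices contribute $9I_1$. The loop with one
gauge boson and the fermion loop contribute
\[
-\int_L\frac{(2K+L)^2}{L^2(L+K)^2}=-I_1-2K^2I_2,\qquad
-8\int_L\frac{L\cdot(L+K)}{L^2(L+K)^2}=-8I_1+4K^2I_2 .
\]
The sum is $2K^2I_2$. After the $l_0$ integration each term of $I_2$ has the
denominator $(|l|+|l+k|)^2+K_0^2$. At $K^2=0$ this vanishes only if $l$ is on
the line of $k$, where the weight is zero. The regularized $I_2$ is therefore
regular on shell, and the pole stays at frequency $|k|$.

We now compute the two-body term for one polarization. Since $d\le7$, the
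components $A_8$ and $A_9$ are scalars and the generator $J$ of rotations in
their plane is conserved. The field $Z=(A_8+iA_9)/\sqrt2$ annihilates the only
quanta with $J=1$. All other quanta have smaller $J$. Two $Z$ quanta interact
at tree level only through
\begin{equation}
\tau\Big(-D_\mu Z^\dagger D^\mu Z-\frac{\lambda^2}2[Z^\dagger,Z]^2\Big),
\qquad \mu=0,\ldots,d .
\label{LZ}
\end{equation}
We insert $Z=\sum_kz_ke_k$, with $z_k=a_ke^{-i|k|x^0}/\sqrt{2|k|}$, and
consider the resonant process $k,k'\to p,p'$. Define
\[
s=2(|k||k'|-k\cdot k'),\quad t=-2(|k||p|-k\cdot p),\quad
u=-2(|k||p'|-k\cdot p'),
\]
so that $s+t+u=0$, and abbreviate
\[
R=\sin(k\wedge p)\sin(k'\wedge p')\,z_p^\dagger z_{p'}^\dagger z_kz_{k'} .
\]
Since $[Z^\dagger,Z]=\sum2i\sin(k\wedge p)\,z_p^\dagger z_k\,e_{k-p}$, the
potential in~(\ref{LZ}) adds $-2\lambda^2\sum R$ to the Hamiltonian. The gauge
field couples to the current
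\[
j^\mu=i\lambda\big([Z^\dagger,\partial^\mu Z]-[\partial^\mu Z^\dagger,Z]\big)
=-2i\lambda\sum_{k,p}(k+p)^\mu\sin(k\wedge p)\,z_p^\dagger z_k\,e_{k-p},
\]
where $k^\mu=(|k|,k)$. Each term of $j^\mu$ is conserved. Hence the Coulomb
interaction and the two time orderings of transverse exchange add up to
$-\frac12\tau(j_\mu\,q^{-2}j^\mu)$, where $q^\mu=(k-p)^\mu$. Using $q^2=-t$ and
$(k+p)_\mu(k'+p')^\mu=u-s$, this equals $2\lambda^2\sum R\,(s-u)/t$. The total
is $4\lambda^2\sum R\,s/t$, or
\begin{equation}
H_2\big|_{ZZ}=\sum\frac st\,
\frac{\sin(k\wedge p)\sin(k'\wedge p')}{\sqrt{|k||k'||p||p'|}}\;
a_p^\dagger a_{p'}^\dagger a_ka_{k'} .
\label{HZ}
\end{equation}
The sum is over ordered quadruples that conserve momentum and free energy.

The coefficient in~(\ref{HZ}) is the usual tree amplitude. What is special to
the torus is the forward direction. If $t=0$ then $p$ is parallel to $k$, and
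the corresponding terms are absent from both $j^\mu$ and $[Z^\dagger,Z]$. They
are simply to be omitted from~(\ref{HZ}), and no limit has to be taken. For
$p=k$ the exchanged field would be the zero mode, whose whole effect is already
contained in~(\ref{flux}). If $s=0$ the process is collinear and its matrix
element vanishes for all polarizations. If $s>0$ then $k\neq k'$ and
$p\neq p'$, and the matrix element of $H_2$ between the normalized states
$|Z_kZ_{k'}\rangle$ and $|Z_pZ_{p'}\rangle$ is
\begin{equation}
h_{pp',kk'}=\frac{2s}{\sqrt{|k||k'||p||p'|}}
\left(\frac{\sin(k\wedge p)\sin(k'\wedge p')}{t}
+\frac{\sin(k\wedge p')\sin(k'\wedge p)}{u}\right).
\label{h}
\end{equation}
Here too a term with vanishing denominator is omitted.

Supersymmetry gives all the other polarizations. The free supercharges consist
of eight operators $Q^+$ that raise $J$ by $1/2$ and their adjoints $Q^-$.
Consider the $16\times16$ states with momenta $k,k'$ and $s>0$. Their energy
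exceeds $|P|$, so by~(\ref{susy}) the matrix $\{Q^+,Q^-\}$ is positive
definite, while $\{Q^-,Q^-\}=0$. We can form from the $Q^-$ eight canonical
fermionic creation operators, with coefficients that depend only on the total
energy and momentum. The state $|Z_kZ_{k'}\rangle$ has the largest possible
charge $J=2$, and so it is annihilated by all $Q^+$. Acting on it with products
of the creation operators we get $2^8$ orthonormal states
$|k,k';\alpha\rangle$. They exhaust the $16\times16$ states. Now $H_2$
preserves $J$, the states $|Z_pZ_{p'}\rangle$ are the only two-particle states
with $J=2$, and $H_2$ commutes with the $Q^-$ by~(\ref{comm}). It follows that
\begin{equation}
H_2\,|k,k';\alpha\rangle=\sum_{\{p,p'\}}h_{pp',kk'}\,|p,p';\alpha\rangle ,
\qquad \alpha=1,\ldots,256,
\label{full}
\end{equation}
where the sum is over unordered pairs with the same total momentum and free
energy. A two-body operator is fixed by its action on two-particle states. Thus
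(\ref{h}) and~(\ref{full}) determine $H_2$ on the entire Fock space for every
metric, and give each level shift as an eigenvalue of an explicit finite
matrix.

For a generic metric this matrix is already diagonal. We call the metric
generic if the lengths of primitive wave vectors on distinct lines are linearly
independent over the rationals. This excludes only a set of measure
zero.\footnote{A relation $\sum_ac_a\sqrt{G'(r_a,r_a)}=0$ with the $r_a$ on
distinct lines is real analytic in the positive matrix $G'$. If it held
identically, letting $G'$ tend to $\xi\otimes\xi$ would give
$\sum_ac_a|\xi\cdot r_a|=0$ for all $\xi$. The jump of the gradient across
$\xi\cdot r_a=0$ then shows that $c_a=0$. So each of the countably many
nontrivial rational relations holds only on a set of measure zero.}
In a resonant process the sum of the lengths is then conserved on each line
separately. If $k$ and $k'$ lie on one line, so do $p$ and $p'$, and the matrix
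element vanishes. If they lie on different lines then, after relabelling,
$p=\pm k$ and $p'=\pm k'$, and momentum conservation selects the upper signs.
In this case the first term of~(\ref{h}) is omitted and $u=-s$ in the second,
so that
\[
h_{kk',kk'}=\frac{2\sin^2(k\wedge k')}{|k||k'|}\,.
\]
By~(\ref{full}), $H_2$ is this multiple of the identity on all states with
momenta $k,k'$. If $\nu_k$ denotes the number of quanta with wave vector $k$,
summed over the sixteen polarizations, we have found that
\begin{equation}
H_2=\sum_{k\neq k'}\frac{\sin^2(k\wedge k')}{|k||k'|}\,\nu_k\nu_{k'},
\label{diag}
\end{equation}
where the sum is over ordered pairs.

We can now return to the parameters of the $U(N)$ theory. A state in the sector
$(n_i,m^i)$ consists of any number of bosonic and fermionic quanta, labelled by
nonzero vectors $r_a\in{\bf Z}^d$ with
\[
\sum_ar_a={\cal C}n+{\cal D}m .
\]
For a generic metric its energy is
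\begin{equation}
\begin{split}
\cE={}&\frac{g^2}{2(2\pi)^{d-2}\Delta\sqrt{\det(G^{kl})}}
\bigg[G^{ij}(n_i-\Theta_{ik}m^k)(n_j-\Theta_{jl}m^l)\\
&\qquad+\frac1{\pi^2}\sum_{a<b}
\frac{\sin^2(\pi\,r_a^i\Theta'_{ij}r_b^j)}{|k_a||k_b|}\bigg]
+\sum_a|k_a|+O(g^3),
\end{split}
\label{result}
\end{equation}
with $k_a=T^{-1}r_a$ and $\Theta'$ as in~(\ref{dual}).

The pair energy is never negative. It vanishes when all quanta move in one
direction, and~(\ref{result}) then reduces to the BPS spectrum
of~\cite{KS2,KS3}. It does not depend on the polarizations, which is more than
supersymmetry requires: three quanta in different directions make up sixteen
long multiplets, and these stay degenerate. It does split other degeneracies of
the free spectrum. For example, the states with momenta $\{k,k,l\}$ and
$\{2k,l\}$ have the same charges and the same free energy, but the former lie
higher by $4\lambda^2\sin^4(k\wedge l)/(|k||l|)$. For $\Theta=0$ and $d=3$,
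equations~(\ref{h}), (\ref{full}) and~(\ref{diag}) evaluate the shifts
considered in~\cite{Oh}.

Let us look more closely at two dimensions. Here $\Theta=\theta\varepsilon$,
with $\varepsilon$ the antisymmetric symbol, and there is a single magnetic
flux $M$. Choose integers $a,b$ with $aN-bM=1$. Then $T=N+\theta M$ and
$\Theta'=\theta'\varepsilon$, where $\theta'=(a\theta+b)/(N+\theta M)$. Writing
$|r|^2=G_{ij}r^ir^j$ and $r\times\tilde r=\varepsilon_{ij}r^i\tilde r^j$, we
obtain through order $g^2$
\[
\cE=\cE_{\rm flux}+\frac{\sum_a|r_a|}{|N+\theta M|}
+\frac{g^2|N+\theta M|}{2\pi^2\sqrt{\det(G^{kl})}}
\sum_{a<b}\frac{\sin^2(\pi\theta'\,r_a\times r_b)}{|r_a||r_b|}\,.
\]
The new term has the light-like momentum $|N+\theta M|$ in the numerator,
whereas a light-cone Hamiltonian should have it in the denominator. The sine
restores the expected behaviour in the membrane limit. Take $\theta=0$ and
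$M=1$, so that $\theta'=-1/N$, and let $N\to\infty$ at fixed $n_i$ and $r_a$,
with $m^i=0$. Then, to this order,
\[
N\cE\ \longrightarrow\ \sum_a|r_a|+\frac{g^2}{2\sqrt{\det(G^{kl})}}
\bigg[G^{ij}n_in_j+\sum_{a<b}\frac{(r_a\times r_b)^2}{|r_a||r_b|}\bigg].
\]
In this limit the commutator becomes a Poisson bracket, and the last sum is the
first interaction correction to the oscillator spectrum of a supermembrane
wrapped on a two-torus~\cite{DIPSS,RT}.

Special metrics require the matrix~(\ref{h}). Suppose that $G'$ is the unit
matrix, and consider two quanta with $P=0$ and free energy $2$. They move in
opposite directions along one of the two axes. The diagonal elements of $h$
vanish, and the off-diagonal one has $s=4$ and $t=u=-2$. The $512$ states
therefore split into two long multiplets, with
$\hat H=2\pm8\lambda^2\sin^2(\pi\theta')+O(\lambda^3)$.

We end with a second derivation of the pair energy, which also takes us beyond
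order $g^2$. It holds for any metric. Let $k_0$ be a primitive wave vector and
$\hat u=k_0/|k_0|$. Put $x^\pm=x^0\pm\hat u\cdot x$, and let the index $I$ run
over the eight spatial directions orthogonal to $\hat u$, including the scalar
ones. The quarter-BPS waves of~\cite{KS3} are
\begin{equation}
A_I=\sum_{j\neq0}\alpha_{Ij}\,e^{-ij|k_0|x^0}e_{jk_0},\qquad
\alpha_{I,-j}=\alpha_{Ij}^* .
\label{wave}
\end{equation}
They are exact solutions because the $e_{jk_0}$ commute. They have
$\hat H=\hat u\cdot P$, and their occupation numbers are
$\nu_{jk_0}=2j|k_0|\sum_I|\alpha_{Ij}|^2$ for $j>0$.

A fluctuation with wave vector $l$ mixes only with those in the coset
$l+{\bf Z}k_0$. Since $k_0\wedge l$ is constant on the coset, we may represent
its modes by ordinary plane waves. By~(\ref{alg}), the covariant derivative
then acts as $D_M=\partial_M-ia_M$, with the real abelian potential
\[
a_I(x^-)=2i\lambda\sum_{j\neq0}\alpha_{Ij}\sin(jk_0\wedge l)\,e^{-ij|k_0|x^-}.
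\]
This is the problem of a charged particle in a plane electromagnetic wave,
solved by Volkov~\cite{V}, in which the particle acquires an intensity
dependent mass~\cite{BK}. We give the solution in a form adapted to the torus.
The mean of $a_I$ is zero, and the mean of $a_Ia_I$ is
\begin{equation}
\mu^2(l)=4\lambda^2\sum_{j>0}\nu_{jk_0}\,\frac{\sin^2(jk_0\wedge l)}{j|k_0|}\,.
\label{mass}
\end{equation}
If $l$ is on the line of $k_0$ the fluctuation is free, so we assume that it is
not. Let $l_\parallel=\hat u\cdot l$, and let $l_\perp=(l_I)$ be the rest of
$l$.

Consider first the scalar equation $D^2\chi=0$. It reads
\[
(4\partial_+\partial_-+W)\chi=0,\qquad W(x^-)=\sum_I(l_I-a_I)^2 .
\]
A closed curve in ${\bf R}^8$ misses a given nonzero point for almost every
orientation. So for almost all amplitudes with given occupation numbers we have
$W>0$ for all $l$, and we restrict ourselves to such waves. The mean of $W$ is
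$\overline W=l_\perp^2+\mu^2(l)$. The change of variable
$d\tilde x^-=(W/\overline W)\,dx^-$ is invertible and commutes with the period
of $x^-$. It turns our equation into the free equation
$(4\partial_+\tilde\partial_-+\overline W)\chi=0$ on the same cylinder, with
the same boundary condition. A complete set of positive frequency solutions is
therefore
\begin{equation}
\chi_l=e^{il_\perp\cdot x}\exp\Big(-\frac i2(\omega_l-l_\parallel)x^+
-\frac i2(\omega_l+l_\parallel)\tilde x^-\Big),\qquad
\omega_l=\sqrt{|l|^2+\mu^2(l)},
\label{modes}
\end{equation}
one for each $l$ in the coset. Let $\eta^M=(1,\hat u)$. The symmetry
$\eta\cdot\partial=2\partial_+$ of the background is generated by
$\hat H-\hat u\cdot P$, and the mode $\chi_l$ has frequency
$\omega_l-l_\parallel>0$ with respect to it. In particular
$\eta\cdot\partial$ is invertible on solutions.

All sixteen polarizations reduce to this equation. The field strength of $a_M$
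is $f_{MN}=\eta_M\dot a_N-\eta_N\dot a_M$, where the dot is the derivative with
respect to $\eta\cdot x=-x^-$. In the gauge $D^M\chi_M=0$ the bosonic
fluctuations obey
\[
D^2\chi_N+2if_{MN}\chi^M=0 .
\]
Contracting with $\eta^N$ gives $D^2(\eta\cdot\chi)=0$. The residual gauge
transformations $D_M\epsilon$, with $D^2\epsilon=0$, shift $\eta\cdot\chi$ by
$\eta\cdot\partial\epsilon$. They are exactly used up in setting
$\eta\cdot\chi=0$. Then $\chi_M$ consists of eight transverse components
$\chi_I$ and a term $\eta_M\phi$, which satisfy
\[
D^2\chi_I=0,\qquad D^2\phi=2i\dot a_I\chi_I,\qquad
\eta\cdot\partial\,\phi=-D_I\chi_I .
\]
The last equation determines $\phi$. The second follows from the other two,
because $[D^2,D_I]=-2i\dot a_I\,\eta\cdot\partial$. So the bosonic solutions
are eight copies of~(\ref{modes}).

For the fermions put $\zeta=(\Gamma\cdot\eta)\psi$, which has eight independent
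components. The square of $\Gamma\cdot D$ is $D^2$ plus a multiple of
$(\Gamma\cdot\eta)(\Gamma\cdot\dot a)$. The two factors in this product
anticommute, and $(\Gamma\cdot\eta)^2=0$. Hence the Dirac equation implies
$D^2\zeta=0$ and $2\eta\cdot\partial\,\psi=(\Gamma\cdot D)\zeta$. If $\zeta=0$,
then $\psi$ solves $D^2\psi=0$ and is independent of $x^+$, so it vanishes.
Conversely, if $D^2\zeta=0$ and $(\Gamma\cdot\eta)\zeta=0$, then
$\psi=(\Gamma\cdot D)(2\eta\cdot\partial)^{-1}\zeta$ solves the Dirac equation
and satisfies $(\Gamma\cdot\eta)\psi=\zeta$. Thus the fermionic solutions are
also eight copies of~(\ref{modes}).

Now let $\lambda\to0$ with finitely many of the $\lambda^2\nu_{jk_0}$ fixed
and nonzero. The wave is then of order $1/\lambda$ and becomes classical, and
the interactions among the fluctuations are suppressed by $\lambda$. The zero
point energies cancel mode by mode, and each quantum adds
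$\omega_l-l_\parallel$ to $\hat H-\hat u\cdot P$. These frequencies depend on
the wave only through its occupation numbers, and not on its phases or
polarizations, so no further diagonalization is needed. For a wave with
finitely many additional quanta $l_b$, the total momentum is
$P=\sum_j\nu_{jk_0}\,jk_0+\sum_bl_b$, and we obtain
\begin{equation}
\cE=\cE_{\rm flux}+\sum_{j>0}\nu_{jk_0}\,j|k_0|
+\sum_b\bigg(|l_b|^2+4\lambda^2\sum_{j>0}\nu_{jk_0}
\frac{\sin^2(jk_0\wedge l_b)}{j|k_0|}\bigg)^{1/2},
\label{near}
\end{equation}
up to terms that vanish in the limit. Changing an occupation number by a finite
amount alters the square root only at order $\lambda^2$, so it does not matter
exactly how $P$ is divided between the wave and the additional quanta.

Expanding the square root to first order gives
$2\lambda^2\sin^2(jk_0\wedge l_b)/(j|k_0||l_b|)$ for each pair made of a
quantum of the wave and an additional quantum. This is the pair energy
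in~(\ref{result}), with the same coefficient and the same independence of
polarization. The first derivation has the advantage of covering every state.
The second uses neither the tree amplitude nor the multiplet argument, and it
gives the terms with the highest power of the occupation numbers at every order
in $g^2$.

\end{document}
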